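# Twist-rigid and strongly rigid Coxeter groups of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nuida proved that infinite irreducible 2-spherical Coxeter groups and infinite odd-connected Coxeter groups, of any rank, determine their sets of reflections. We decide exactly when such a group determines its Coxeter generating set up to conjugacy. More generally, we characterise the strongly rigid Coxeter groups of arbitrary rank. The main step extends the Caprace–Przytycki theorem on twist-rigid groups to arbitrary rank, without assuming angle-compatibility. The new tool is a parity argument on orbits of small roots.

## 1. Introduction

### Terminology

Let $(W,S)$ be a Coxeter system, with $S$ of any cardinality. Write $m(s,t)$ for the order of $st$, and $S^W$ for the set of reflections. The group $W$ is *reflection independent* if every Coxeter generating set lies in $S^W$. It is *strongly rigid* if all Coxeter generating sets are conjugate. An automorphism is *locally inner* if it agrees on each finite subset with an inner automorphism.

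A subset $J\subseteq S$ is *spherical* if $W_J=\langle J\rangle$ is finite, and *2-spherical* if all its labels $m(s,t)$ are finite. It is *irreducible* if it is nonempty and its Coxeter diagram is connected. Let $J^\perp$ be the set of elements of $S\setminus J$ that commute with every element of $J$, and put $J^*=J\cup J^\perp$.

From now on, the unqualified words *connected* and *component* refer to the graph on $S$ whose edges are the pairs with $m(s,t)<\infty$. The empty set counts as connected.

* $S$ is **twist-rigid** if $S\setminus J^*$ is connected for every irreducible spherical $J$.
* An irreducible spherical set $K$ is **pendant** if there is $k\in K$ such that $K^\circ=K\setminus\{k\}$ commutes with $S\setminus K$, and $m(k,s)\in\{2,\infty\}$ for all $s\notin K$. We fix such a $k$ for each $K$. A pendant set is **flexible** if it has type $H_3$, $H_4$, or $I_2(m)$ with $m=5$ or $m\ge7$.
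* A **sparse set** is an infinite set $Z\subseteq S$ of non-central elements such that each $s\in S$ commutes with all but finitely many elements of $Z$.

Pendant sets are components of the graph with edges $3\le m(s,t)<\infty$, so they are pairwise disjoint. A *pendant automorphism* is a reflection-preserving automorphism that preserves $W_K$ and $W_{K^\circ}$ for each flexible pendant set $K$, and fixes all generators outside these sets.

### Previous results

In **finite rank** the theory is essentially complete.

* Infinite irreducible 2-spherical groups are strongly rigid, by Caprace–Mühlherr [CM] and Franzsen–Howlett–Mühlherr [FHM].
* Caprace and Przytycki [CP] proved that a twist-rigid $S$ is conjugate to every *angle-compatible* Coxeter generating set $R$. This means that each spherical subset of $S$ with at most two elements is conjugate into $R$.
* Howlett, Mühlherr and Nuida [HMN] classified the strongly rigid groups.
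* Fioravanti [F] proved the twist conjecture in 2026.

Much less is known in **arbitrary rank**.

* Nuida [N, §6.2] proved the two reflection independence theorems quoted in the abstract.
* Mühlherr and Nuida [MN] determined all intrinsic reflections, so reflection independence can be read from the diagram. They also studied rigidity of 2-spherical systems.
* Right-angled groups have a unique diagram, by Radcliffe and Castella (see [Ca]).
* Dyer [Dy2] extended the conjugacy theorem for root bases of a fixed root system to infinite rank.

### New results

The types $A_\infty$ (a ray), $A_{\pm\infty}$ (a line), $B_\infty$ and $D_\infty$ are as in [N].

**Theorem A.** *Let $(W,S)$ be twist-rigid, of any rank, and let $R\subseteq S^W$ be a Coxeter generating set.*

1. *There is a pendant automorphism $\psi$ such that every finite subset of $\psi(S)$ is conjugate into $R$. One can take $\psi=\mathrm{id}$ if $S$ has no flexible pendant set, or if $S$ and $R$ are angle-compatible.*
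2. *If no irreducible component of $S$ has type $A_\infty$ or $A_{\pm\infty}$, then $R=\varphi\psi(S)$ for a locally inner automorphism $\varphi$. In particular, $S$ and $R$ have isomorphic diagrams.*

The exception is necessary. The finitary symmetric group on a countably infinite set has Coxeter generating sets of both types, consisting of transpositions.

**Theorem B.** *Let $(W,S)$ be any Coxeter system.*

1. *Every finite subset of $S$ is conjugate into every Coxeter generating set $R\subseteq S^W$ if and only if $S$ is twist-rigid and has no flexible pendant set.*
2. *Every Coxeter generating set $R\subseteq S^W$ is conjugate to $S$ if and only if $S$ is twist-rigid, has no flexible pendant set, and has no sparse set.*

*Hence $W$ is strongly rigid if and only if it is reflection independent and satisfies the three conditions in (2). If a sparse set exists, there are at least $2^{\aleph_0}$ conjugacy classes of Coxeter generating sets.*

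Together with [MN], this characterises strong rigidity by the diagram in every rank. For Nuida's two classes it gives the following.

**Corollary C.** *Let $W$ be infinite. Suppose that $S$ is irreducible and 2-spherical, or that its odd-labelled edges form a connected graph on $S$.*

1. *$W$ is strongly rigid if and only if $S$ is twist-rigid and has no sparse set. For countable $S$, the last condition means that $F^\perp=\emptyset$ for some finite $F\subseteq S$.*
2. *If $S$ is twist-rigid and not of type $A_\infty$ or $A_{\pm\infty}$, then the Coxeter generating sets of $W$ are exactly the images of $S$ under locally inner automorphisms.*

A 2-spherical system is automatically twist-rigid. I claim no priority for the 2-spherical case where it overlaps [MN], or for finite rank. The contribution is Theorems A and B in infinite rank with arbitrary labels.

These theorems do not follow by exhausting $S$ with finite twist-rigid subsets, as the next example shows.

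**Example.** Let $(a,z_0,z_1,\dots)$ have type $A_\infty$. Add a generator $u$ with $m(u,a)=\infty$ and $m(u,z_i)=3$ for all $i$. For irreducible spherical $J$, the set $S\setminus J^*$ contains some $z_i$, and all labels at $z_i$ are finite. So $S$ is twist-rigid. Since $\{u\}^\perp=\emptyset$, Corollary C shows that $W$ is strongly rigid.

However, no finite $F\supseteq\{a,u,z_0\}$ is twist-rigid. If $J=\{z_0,\dots,z_n\}$ is the longest such segment in $F$, then $F\setminus J^*=\{a,u\}$.

**Sources of ideas.** The strategy of choosing half-spaces consistently comes from Mühlherr–Weidmann [MW] and from [CP]. Lemmas 3.1 and 3.2 adapt the "shadow" arguments of [CP]. Pendant automorphisms are instances of the angle deformations studied in [MM]. Passing from finite subsets to a locally inner automorphism is in the spirit of [Dy2]. The new ingredient is Lemma 4.3, which replaces the hierarchies of [CP] and needs no bound on the rank.

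## 2. Preliminaries

### Quoted results

Let $V$ be the geometric representation of $(W,S)$, with form $\langle\, ,\rangle$, simple roots $\alpha_s$ and positive roots $\Phi^+$. Write $V_K$ and $\Phi_K$ for the vectors and roots supported in $K$, and $r_\gamma$ for the reflection in $\gamma$. Write $\beta\ge\gamma$ if $\beta-\gamma$ has nonnegative coefficients. The *height* of a root is the sum of its coefficients.

A root is *small* if it lies in the smallest set $\mathcal E$ that contains all simple roots and contains $b\gamma$ whenever $\gamma\in\mathcal E$, $b\in S$ and $-1<\langle\gamma,\alpha_b\rangle<0$.

The facts (F1)–(F4) reduce at once to finite rank, so they hold in every rank.

**(F1)** For roots $\beta\ne\pm\gamma$, the product $r_\beta r_\gamma$ has finite order if and only if $|\langle\beta,\gamma\rangle|<1$. If that order is $m$, then $\langle\beta,\gamma\rangle=\cos(j\pi/m)$ with $\gcd(j,m)=1$. The support of a root is irreducible. The nonzero coefficients of a positive root are at least $1$. See [BB, Chapter 4] and [Br].

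In particular, for $\gamma\in\Phi^+$ and $c\notin\operatorname{supp}\gamma$,
$$m(c,k)=\infty\text{ for some }k\in\operatorname{supp}\gamma\quad\Longrightarrow\quad\langle\gamma,\alpha_c\rangle\le-1. \tag{1}$$
Hence small roots have 2-spherical support.

**(F2)** Only finitely many small roots are supported in a given finite set. Positive roots with spherical support are small. If $\gamma\in\mathcal E$ and $\gamma\neq\alpha_b$, then $\langle\gamma,\alpha_b\rangle<1$. If moreover $\langle\gamma,\alpha_b\rangle>-1$, then $b\gamma\in\mathcal E$. See [BH] and [BB, §4.7].

**(F3)** If $T$ is a maximal spherical subset of a finite $K\subseteq S$, then $W_T$ is a maximal finite subgroup of $W_K$ (see [N, §6.1]).

If $F,F'\subseteq S$ are finite and $W_F\le gW_{F'}g^{-1}$, then $F$ is conjugate into $F'$. This follows from Kilmoyer's formula $W_F\cap dW_{F'}d^{-1}=W_{F\cap dF'd^{-1}}$, for $d$ shortest in its double coset.

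**(F4)** If $F\subseteq S$ is finite, irreducible and non-spherical, and $gFg^{-1}\subseteq S$, then $g\in W_{F^\perp}$. See [De, Proposition 5.5] and [Kr, §3.1].

**(CM)** In a finite-rank, irreducible, 2-spherical, non-spherical Coxeter system, every Coxeter generating set with the same reflections is conjugate to the given one [CM, Main Result 1.1].

### The Tits cone of $R$

Fix a Coxeter generating set $R\subseteq S^W$. Then $R^W=S^W$ by [BMMN, Lemma 3.7]; see also [N, §6.1]. Let $V'$ be the geometric representation of $(W,R)$, with form $(\, ,)$ and root system $\Psi$. Each reflection has two roots $\pm\delta\in\Psi$, which we call its *$R$-roots*.

Let $X$ be the set of linear functionals on $V'$ that are positive on all but finitely many positive roots. It is a $W$-invariant convex cone. It contains the functional $x_0$ that equals $1$ on each simple root.

Call $x\in X$ *generic* if it vanishes on no root. The roots positive at a generic point form a $W$-translate of $\Psi^+$. The *wall* $Y_r$ of a reflection $r$ is its fixed set in $X$, which is the zero set of its $R$-roots. The definition of $X$ gives the following.

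* Two points of $X$ have the same nonzero sign on all but finitely many roots.
* Finite subgroups fix points of $X$, by averaging. Each point lies on only finitely many walls. So $Y_r\cap Y_{r'}\ne\emptyset$ if and only if $rr'$ has finite order.
* If $rr'$ has infinite order, one $R$-root of $r$ is positive on all of $Y_{r'}$, by convexity.
* If $y\in X$ and $x$ is generic, then $y+\varepsilon x$ is generic for all small $\varepsilon>0$.

We use the Deodhar–Dyer theorem in the following form; see [Dy1, §§3–4].

**(F5)** Let $G$ be generated by a set of reflections, let $\Psi_G$ consist of the $R$-roots of the reflections in $G$, and let $x$ be generic. Let $\chi_x(G)$ be the set of reflections in $G$ that make exactly one $x$-positive root of $\Psi_G$ negative at $x$.

Then $\chi_x(G)$ is a Coxeter generating set of $G$, and these sets are $G$-conjugate as $x$ varies. Every reflection in $G$ is $G$-conjugate to a member of any generating set of reflections. A generating set of reflections equals $\chi_x(G)$ if and only if its $x$-positive roots have pairwise products in $\{-\cos(\pi/m):2\le m<\infty\}\cup(-\infty,-1]$.

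Call a finite $F\subseteq S$ **geometric** if $F=\chi_x(W_F)$ for some generic $x$. Equivalently, its elements have $R$-roots $\delta_s$ that are all positive at one generic point and satisfy
$$(\delta_s,\delta_t)=-\cos\frac{\pi}{m(s,t)}\ \text{ if } m(s,t)<\infty,\qquad(\delta_s,\delta_t)\le-1\ \text{ otherwise.} \tag{2}$$
Subsets of geometric sets are geometric.

**Lemma 2.1.** *If $T$ is spherical and its $R$-roots $\delta_t$ satisfy (2), then some generic point is positive on all of them. In particular, an irreducible spherical set with labels in $\{2,3,4,6\}$ is geometric.*

*Proof.* The Gram matrix is positive definite, so there is $\rho\in V'$ with $(\rho,\delta_t)=1$ for all $t\in T$. Choose $x\in W_Tx_0$ maximising $x(\rho)$. Since $(tx)(\rho)=x(\rho)-2x(\delta_t)$ and $x$ is generic, we get $x(\delta_t)>0$.

For the listed labels, (F1) gives (2) up to signs. The signs can be adjusted because the diagram is a tree. ∎

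If $K$ is geometric and 2-spherical, then $\alpha_k\mapsto\delta_k$ defines a $W_K$-equivariant linear map $\theta_K:V_K\to V'$. It sends $\gamma\in\Phi_K$ to an $R$-root of $r_\gamma$.

Call $K\subseteq S$ a **block** if it is finite, irreducible, 2-spherical and non-spherical. Blocks are geometric by (CM) and (F5).

**Lemma 2.2.** *Let $K$ be a block, $T\subseteq K$ spherical, and $\gamma\in\Phi_K^+$. If $\langle W_T,r_\gamma\rangle$ is infinite, then $\theta_K(\gamma)$ is positive at every $y\in X$ fixed by $W_T$.*

*Proof.* This group contains infinitely many reflections. Their roots lie in $V_T+\mathbb R\gamma$, and only finitely many lie in $V_T$. So there are infinitely many roots $\beta=\lambda\gamma+v$ with $\lambda>0$ and $v\in V_T$. They are positive, because $\gamma\notin V_T$.

The roots $\theta_K(\beta)$ are therefore distinct and positive at a common point of $X$. Hence one of them is positive at $y$. Finally, $y(\theta_K\beta)=\lambda\, y(\theta_K\gamma)$. ∎

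## 3. The ascents of a small root

For $\gamma\in\mathcal E$ with support $K$, put
$$M(\gamma)=\{b\in S:\langle\gamma,\alpha_b\rangle<0\},\qquad \Delta=K\setminus M(\gamma).$$
Then $M(\gamma)=S\setminus(\Delta\cup K^\perp)$.

**Lemma 3.1.** *The set $\Delta$ is spherical. Consequently, every irreducible non-spherical set that meets $K$ also meets $M(\gamma)$.*

*Proof.* Let $L$ be an irreducible component of $\Delta$, and let $v$ be the part of $\gamma$ supported on $L$. For $l\in L$ we have $\langle v,\alpha_l\rangle\ge\langle\gamma,\alpha_l\rangle\ge0$.

Some $\langle v,\alpha_l\rangle$ is positive. If $L=K$, this follows from $\langle\gamma,\gamma\rangle=1$. Otherwise it holds because some $l$ has a diagram neighbour in $K\setminus L$.

By Perron–Frobenius, the least eigenvalue of the Gram matrix of $L$ has a positive eigenvector. Pairing this vector with $v$ shows that the eigenvalue is positive. So $L$ is spherical.

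For the second claim, an irreducible subset of $\Delta\cup K^\perp$ that meets $K$ lies in $\Delta$. ∎

**Lemma 3.2.** *Suppose $S$ is twist-rigid and $M(\gamma)$ is disconnected. Then $K\setminus\Delta$ is nonempty and lies in one component $M_1$ of $M(\gamma)$. Every $c\in M(\gamma)\setminus M_1$ commutes with $\Delta$ and satisfies $m(c,k)=\infty$ for all $k\in K\setminus\Delta$. Moreover, one of the following holds.*

1. *$K$ is a block, and $\Delta$ is a maximal spherical subset of $K$.*
2. *$K=\Delta\cup\{k\}$ is pendant, and the components of $M(\gamma)$ are $\{k\}$ and $S\setminus K^*$.*

*Proof.* If $\Delta=K$, then $M(\gamma)=S\setminus K^*$ is connected. So $K\setminus\Delta$ is nonempty. It is connected because $K$ is 2-spherical. Let $c\in M(\gamma)\setminus M_1$. Then $c\notin K$, and $m(c,k)=\infty$ for all $k\in K\setminus\Delta$.

Let $L$ be an irreducible component of $\Delta$. Since $\Delta\cup K^\perp\subseteq L^*$, the connected set $S\setminus L^*$ lies in $M(\gamma)$. It meets $K\setminus\Delta$, as $K$ is irreducible, so it lies in $M_1$. Therefore $c\in L^\perp$. Thus $c$ commutes with $\Delta$.

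If $\Delta$ is maximal spherical in $K$, we are in case 1. Otherwise choose $k\in K\setminus\Delta$ with $\Delta\cup\{k\}$ spherical, and let $L$ be its irreducible component containing $k$.

Again $S\setminus L^*$ is a connected subset of $M(\gamma)$. It now contains $c$, so it misses $M_1$. Hence $K\subseteq L^*$, and irreducibility gives $K=L=\Delta\cup\{k\}$. It follows that $M(\gamma)=\{k\}\cup(S\setminus K^*)$ and $M_1=\{k\}$. So every element of $S\setminus K^*$ commutes with $\Delta$ and has label $\infty$ with $k$. Thus $K$ is pendant. ∎

## 4. Coherent orientations and the parity lemma

An *orientation* $h$ on a set of small roots assigns to each root $\gamma$ in the set an $R$-root $h(\gamma)$ of $r_\gamma$. Each $b\in M(\gamma)$ *proposes* an $R$-root of $r_\gamma$:
$$
h^b(\gamma)=\begin{cases}
b\,h(b\gamma)&\text{if }-1<\langle\gamma,\alpha_b\rangle<0,\\
\text{the $R$-root of $r_\gamma$ that is positive on }Y_b&\text{if }\langle\gamma,\alpha_b\rangle\le-1.
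\end{cases}
$$
The proposal uses only values of $h$ at roots $\beta>\gamma$.

Say that $h$ is **$b$-coherent at $\gamma$** if $b\notin M(\gamma)$ or $h(\gamma)=h^b(\gamma)$. It is *$F$-coherent at $\gamma$* if this holds for all $b\in F$.

**Lemma 4.1 (uniqueness).** *Let $F$ be finite, irreducible and non-spherical, and let the support of $\gamma\in\mathcal E$ meet $F$. If two orientations are $F$-coherent at every small $\beta\in W_F\gamma$ with $\beta\ge\gamma$, then they agree at $\gamma$.*

*Proof.* There are finitely many such $\beta$, by (F2). Each has some $b\in F\cap M(\beta)$, by Lemma 3.1. Coherence determines the value at $\beta$, either outright or from the value at $b\beta$. Use downward induction on height. ∎

**Lemma 4.2 (far roots).** *For every finite nonempty $F\subseteq S$ there is a finite $F'\supseteq F$ such that the small roots not supported in $F'$ carry an $F$-coherent orientation $f$.*

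*Proof.* Choose $q_b\in Y_b$ for each $b\in F$. Only finitely many walls contain one of these points or separate two of them. Choose $F'$ so that $W_{F'}$ contains $F$ and the reflections in these walls.

For $\gamma$ not supported in $F'$, let $f(\gamma)$ be the $R$-root of $r_\gamma$ that is positive at all the $q_b$. For $b\in F\cap M(\gamma)$, the proposal $f^b(\gamma)$ is positive at $q_b$, because $q_b\in Y_b$. So it equals $f(\gamma)$. ∎

In the next lemma, coherence is required only for the two ends of a path, and not for its intermediate vertices. This is what makes infinite rank accessible.

**Lemma 4.3 (parity).** *Let $\gamma\in\mathcal E$, and let $b,c$ lie in the same component of $M(\gamma)$. Suppose $h$ is defined and $\{b,c\}$-coherent at all small roots $\beta>\gamma$. Then $h^b(\gamma)=h^c(\gamma)$.*

*Proof.* Let $N\subseteq M(\gamma)$ be a finite connected set containing $b$ and $c$. If $w\in W_N$, $a\in N$ and $\ell(aw)>\ell(w)$, then $w^{-1}\alpha_a\in\Phi_N^+$. Hence
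$$\langle w\gamma,\alpha_a\rangle=\langle\gamma,w^{-1}\alpha_a\rangle<0,\qquad\text{so}\qquad aw\gamma>w\gamma.$$
Thus $w\gamma>\gamma$ for $w\ne1$. The orbit $W_N\gamma$ is therefore free and consists of positive roots. None of them is equal or orthogonal to any $\alpha_a$ with $a\in N$. By (F2), the set
$$\Omega=\{w\in W_N:w\gamma\in\mathcal E\}$$
is finite.

Fix an $R$-root $\delta$ of $r_\gamma$. For $w\in\Omega\setminus\{1\}$ write $h(w\gamma)=\epsilon_w\,w\delta$ with $\epsilon_w=\pm1$. Put $\epsilon_1=0$. For $x\in X$ define
$$P(x)=\sum_{w\in\Omega}(-1)^{\ell(w)}\bigl(\operatorname{sgn}x(w\delta)-\epsilon_w\bigr),$$
where $\operatorname{sgn}0=0$.

*The function $P$ is constant on $Y_a$ for each $a\in N$.* By (F2), $\Omega$ splits into

* pairs $\{w,aw\}$ with $-1<\langle w\gamma,\alpha_a\rangle<0$, and
* singletons $\{w\}$ with $\langle w\gamma,\alpha_a\rangle\le-1$.

For $x\in Y_a$, the two sign terms of a pair cancel, because $x(aw\delta)=x(w\delta)$. The sign term of a singleton is constant on $Y_a$, because $r_{w\gamma}a$ has infinite order. This proves the claim.

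The walls of adjacent vertices of $N$ meet. So $P$ takes the same value on $Y_b$ and on $Y_c$.

*For $x\in Y_b$ we have $P(x)\delta=h^b(\gamma)$.* Use the splitting for $a=b$. By $b$-coherence, a singleton $w\ne1$ has $\operatorname{sgn}x(w\delta)=\epsilon_w$, and a pair other than $\{1,b\}$ has $\epsilon_w=\epsilon_{bw}$. All these parts contribute zero.

If $\{1\}$ is a singleton, then $P(x)=\operatorname{sgn}x(\delta)$. If $\{1,b\}$ is a pair, then $P(x)=\epsilon_b$. In both cases $P(x)\delta=h^b(\gamma)$.

The same computation applies to $c$, and the lemma follows. ∎

## 5. Finite subsets are geometric

Let $K$ be a block. Then $\theta_K$ is $K$-coherent on $\mathcal E\cap\Phi_K$, by equivariance and by Lemma 2.2 with $T=\{b\}$. By Lemma 4.1, if $K\subseteq K'$ are blocks, then $\theta_K$ and $\theta_{K'}$ agree on $\mathcal E\cap\Phi_K$.

For a small root $\gamma$ with non-spherical support, define $\theta(\gamma)=\theta_{\operatorname{supp}\gamma}(\gamma)$. By the preceding paragraph, $\theta$ is $b$-coherent at $\gamma$ for every $b\in\operatorname{supp}\gamma$.

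**Proposition 5.1.** *If $S$ is twist-rigid, then $\theta$ is $S$-coherent at every small root with non-spherical support.*

*Proof.* Suppose that $c$-coherence fails at a root with support $K_0$. Let $\mathcal U$ be the set of small roots whose support contains $K_0$. On $\mathcal U$, the orientation $\theta$ is $K_0$-coherent.

Apply Lemma 4.2 to $F=K_0\cup\{c\}$. By Lemma 4.1 for $K_0$, we have $\theta=f$ on the roots of $\mathcal U$ not supported in $F'$. So $\theta$ is $c$-coherent there. By (F2), $c$-coherence fails at only finitely many roots of $\mathcal U$.

Let $\gamma$ be such a root of greatest height, with $K$ and $\Delta$ as in §3. Then $c\in M(\gamma)$. Choose $b\in K_0\cap M(\gamma)$ by Lemma 3.1.

If $b$ and $c$ lie in the same component of $M(\gamma)$, Lemma 4.3 gives $\theta^c(\gamma)=\theta^b(\gamma)=\theta(\gamma)$, a contradiction.

Otherwise case 1 of Lemma 3.2 applies. So $c$ commutes with $\Delta$, and $\langle\gamma,\alpha_c\rangle\le-1$ by (1). Choose $y\in X$ fixed by the finite group $W_\Delta\times\langle c\rangle$. The group $\langle W_\Delta,r_\gamma\rangle$ is infinite by (F3). By Lemma 2.2, $\theta(\gamma)$ is positive at $y\in Y_c$. Hence $\theta(\gamma)=\theta^c(\gamma)$, again a contradiction. ∎

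**Proposition 5.2.** *Suppose $S$ is twist-rigid and all its pendant sets are geometric. Then for every finite nonempty $F\subseteq S$ there is an $F$-coherent orientation of $\mathcal E$.*

*Proof.* Take $F'$ and $f$ from Lemma 4.2. Put $h=f$ on roots not supported in $F'$. Put $h=\theta$ on roots whose support is a non-spherical subset of $F'$. Both classes are closed under the steps $\gamma\mapsto b\gamma$ used in proposals by $b\in F$. So $h$ is $F$-coherent on them.

Finitely many roots remain, and all have spherical support. We treat them in order of decreasing height. When we reach $\gamma$, the orientation is defined and $F$-coherent at all small $\beta>\gamma$. It suffices to show that all elements of $F\cap M(\gamma)$ make the same proposal. We then take that proposal as $h(\gamma)$, or choose $h(\gamma)$ arbitrarily if there is none.

Elements of one component of $M(\gamma)$ agree, by Lemma 4.3. So we may assume case 2 of Lemma 3.2, and must compare $k\in F$ with some $c\in F\setminus K^*$.

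The set $K$ is pendant, so it is geometric and we have a map $\theta_K$. Both $\gamma$ and $k\gamma$ have support $K$. By (1), both have product at most $-1$ with $\alpha_c$.

Choose $y$ fixed by $W_\Delta\times\langle c\rangle$, and put $\epsilon=\operatorname{sgn}y(\theta_K\alpha_k)$. It is nonzero because $m(k,c)=\infty$. Since $y$ vanishes on $\theta_K(V_\Delta)$, it has sign $\epsilon$ on both $\theta_K(\gamma)$ and $\theta_K(k\gamma)$.

Thus $h^c(\gamma)=\epsilon\,\theta_K(\gamma)$. By $c$-coherence at $k\gamma$, we also have $h(k\gamma)=\epsilon\,\theta_K(k\gamma)$. As $K$ is spherical, $\langle\gamma,\alpha_k\rangle>-1$. Therefore
$$h^k(\gamma)=k\,h(k\gamma)=\epsilon\,\theta_K(\gamma)=h^c(\gamma).\qquad∎$$

**Proposition 5.3.** *Let $F$ be finite, irreducible and non-spherical. If $\mathcal E$ has an $F$-coherent orientation $h$, then $F$ is geometric.*

*Proof.* Put $\delta_s=h(\alpha_s)$ for $s\in F$. By Lemma 4.1,
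$$\delta_s=\theta_K(\alpha_s)\quad\text{whenever $K\subseteq F$ is a block containing $s$.} \tag{3}$$
We first check (2) for $s,t\in F$. It is clear when $m(s,t)\le2$.

*Step 1: $m(s,t)=\infty$.* By coherence, $\delta_s$ is positive on $Y_t$, and $\delta_t$ is positive on $Y_s$. Take $z\in Y_t$. Then $z+sz\in Y_s$, so
$$0<(z+sz)(\delta_t)=-2(\delta_s,\delta_t)\,z(\delta_s).$$
Thus $(\delta_s,\delta_t)<0$, and (F1) gives $(\delta_s,\delta_t)\le-1$.

*Step 2: $3\le m(s,t)<\infty$.* Choose a maximal irreducible spherical $J\subseteq F$ containing $s$ and $t$, and choose $c\in F\setminus J^*$. If $J\cup\{c\}$ is 2-spherical, it is a block, and (3) gives (2).

Otherwise take a shortest path $j_0,\dots,j_n$ in the diagram of $J$ from $\{s,t\}$ to a vertex with $m(j_n,c)=\infty$. By symmetry assume $j_0=s$.

Let $\gamma\in\Phi^+_{\{s,t\}}\setminus\{\alpha_t\}$, so that $s\in\operatorname{supp}\gamma$. Put $\gamma_i=j_i\cdots j_1\gamma$. The vertex $j_i$ lies outside the support of $\gamma_{i-1}$ and has a diagram neighbour in it. As $J$ is spherical, this gives $-1<\langle\gamma_{i-1},\alpha_{j_i}\rangle<0$. Also $\langle\gamma_n,\alpha_c\rangle\le-1$ by (1). By coherence, any point $z\in j_1\cdots j_nY_c$ is positive on
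$$Q=h\bigl(\Phi^+_{\{s,t\}}\setminus\{\alpha_t\}\bigr).$$

The reflection $t$ permutes $Q$, because $t\,h(\gamma)=h(t\gamma)$ for these $\gamma$. Indeed, if $\langle\gamma,\alpha_t\rangle\neq0$, this is coherence at $\gamma$ or at $t\gamma$. If the product is zero, then $t$ commutes with $r_\gamma\ne t$ and fixes its $R$-roots. In the same way, $s$ permutes $h(\Phi^+_{\{s,t\}}\setminus\{\alpha_s\})$.

So $z+tz\in Y_t$ is positive on $Q$. Add a small multiple of a generic point that is positive on $\delta_t$. This gives a generic $x$ that is positive on $h(\Phi^+_{\{s,t\}})$. That set is then the set of all $x$-positive $R$-roots of $\langle s,t\rangle$. Each of $s,t$ makes exactly one of them negative. So $s,t\in\chi_x(\langle s,t\rangle)$, and (F5) gives (2).

*Step 3: a common positive point.* Let $T$ be a maximal spherical subset of $F$, and let $y$ be fixed by $W_T$. We claim that $y(\delta_s)>0$ for $s\in F\setminus T$.

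If $m(s,t)=\infty$ for some $t\in T$, this holds because $y\in Y_t$. Otherwise the irreducible component $K$ of $T\cup\{s\}$ containing $s$ is a block. The claim then follows from (3) and Lemma 2.2, applied to $K\cap T$ and $\alpha_s$.

By Lemma 2.1, some generic $x$ is positive on all $\delta_t$ with $t\in T$. For small $\varepsilon>0$, the generic point $y+\varepsilon x$ is positive on all $\delta_s$ with $s\in F$. ∎

## 6. Proof of Theorem A

### Pendant automorphisms

Let $K$ be a flexible pendant set. A *realisation* of $K$ is a family of unit vectors $(e_k)_{k\in K}$, in a real space with a symmetric bilinear form, such that each product $(e_k,e_l)$ with $k\neq l$ has the form $\cos(j\pi/m(k,l))$ with $j$ prime to $m(k,l)$.

**Lemma 6.1.** *A realisation spans a Euclidean space on which $W_K$ acts faithfully as a reflection group. There is a reflection-preserving automorphism $\psi_K$ of $W_K$ that preserves $W_{K^\circ}$ and maps $K$ to the set of simple reflections of a chamber of this action.*

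*Proof.* In type $I_2(m)$ the first claim is clear. For the second, take a chamber bounded by the mirror of the element of $K^\circ$.

In types $H_3$ and $H_4$, change signs so that the Gram matrix is either the standard one or its conjugate under $\sqrt5\mapsto-\sqrt5$. Both are positive definite. So the representation is the standard one or its Galois conjugate. In either case it is faithful and irreducible, it has the usual reflections, and $W_{K^\circ}$ is the stabiliser of a nonzero vector.

Take a chamber whose closure contains that vector, and let $K'$ be its set of simple reflections. Then $K'$ has the same type as $K$, and a maximal proper subset of $K'$ generates $W_{K^\circ}$. The maximal standard parabolic subgroups have distinct orders: $4,6,10$ in type $H_3$, and $12,20,24,120$ in type $H_4$. So the diagram isomorphism $K\to K'$ gives the required automorphism. ∎

Any family of such automorphisms $\psi_K$, together with the identity on the remaining generators, defines a pendant automorphism of $W$. To see this, we check the relations between a flexible pendant set $K$ and a set $L$ that is either another flexible pendant set or a single remaining generator. In the second case put $L^\circ=\emptyset$.

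Either $W_K$ commutes with $W_L$, or these relations say exactly that $W_{K^\circ}$ commutes with $W_L$ and $W_K$ commutes with $W_{L^\circ}$. Both conditions are preserved. The automorphisms $\psi_K^{-1}$ define the inverse.

### Reductions

Each reflection lies in $W_{S_i}$ for a single irreducible component $S_i$ of $S$. So $R\cap W_{S_i}$ is a Coxeter generating set of $W_{S_i}$. The hypotheses of Theorem A pass to irreducible components, and the conclusions can be assembled from them. We may therefore assume $S$ is irreducible. The same observation, with $S$ and $R$ exchanged, shows that $R$ is irreducible.

For each flexible pendant $K$, any choice of $R$-roots of its elements is a realisation, by (F1). Lemmas 6.1 and 2.1 give a pendant automorphism $\psi$ such that every $\psi(K)$ is geometric. If $S$ and $R$ are angle-compatible, the roots of $K$ already satisfy (2) after a change of signs, and we take $\psi=\mathrm{id}$. The other pendant sets are geometric by Lemma 2.1.

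Replacing $S$ by $\psi(S)$, we may assume that all pendant sets are geometric.

### Part 1

Every finite subset of $S$ is geometric. There are three cases.

* **(a)** $S$ has a finite non-spherical subset. Then each finite subset lies in a finite irreducible non-spherical one. Apply Propositions 5.2 and 5.3.
* **(b)** $S$ is spherical. Then $S$ is itself pendant.
* **(c)** $S$ is infinite and all its finite subsets are spherical. By the classification of finite Coxeter groups, $S$ has type $A_\infty$, $A_{\pm\infty}$, $B_\infty$ or $D_\infty$. Apply Lemma 2.1.

Let $E\subseteq R$ be finite, and choose a finite $F\subseteq S$ with $E\subseteq W_F$. Then $E\subseteq\chi_{x_0}(W_F)$, and this set is conjugate to $F$. So every finite subset of $R$ is conjugate into $S$.

Conversely, let $F\subseteq S$ be finite. Choose a finite $E\subseteq R$ with $F\subseteq\langle E\rangle$. Since $E$ is conjugate into $S$, (F3) shows that $F$ is conjugate into $E$. This proves part 1.

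### Part 2

In case (a), for each finite irreducible non-spherical $F\subseteq S$ choose $g$ with $gFg^{-1}\subseteq R$. By (F4) for $(W,R)$, conjugation by $g$, restricted to $W_F$, does not depend on this choice. These maps therefore combine into an injective homomorphism $\varphi:W\to W$ with $\varphi(S)\subseteq R$. It is inner on each finite set.

Each $r\in R$ lies in a finite irreducible non-spherical $E\subseteq R$. This $E$ is conjugate to some $F\subseteq S$, and then $\varphi(F)=E$. Hence $\varphi(S)=R$, and $\varphi$ is a locally inner automorphism.

In case (b), $S$ is conjugate to a generating subset of $R$, hence to $R$.

In case (c), $S$ has type $B_\infty$ or $D_\infty$ by hypothesis. The sets $S$ and $R$ have the same finite subdiagrams, so they have the same type. Let $\varphi$ be the automorphism induced by a diagram isomorphism $S\to R$.

For odd $n\ge5$, let $S_n$ be the unique subset of $S$ of type $B_n$, respectively $D_n$. It is conjugate into $R$, so it is conjugate to $\varphi(S_n)$. Every diagram automorphism of $S_n$ is trivial or is induced by its longest element. Thus $\varphi$ agrees on $S_n$ with an inner automorphism. The sets $S_n$ exhaust $S$, so $\varphi$ is locally inner. ∎

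## 7. Proofs of Theorem B and Corollary C

### Theorem B, part 1

Sufficiency is Theorem A(1). We show that both conditions are necessary.

**Twists.** Suppose $J$ is irreducible and spherical, and $S\setminus J^*=A\sqcup B$, with $A,B$ nonempty and all labels between them infinite. Let $w_J$ be the longest element of $W_J$. Put
$$R=A\cup J^*\cup w_JBw_J.$$
This is the twist of [BMMN]. It is a Coxeter generating set in any rank, because $W=W_{A\cup J^*}*_{W_{J^*}}W_{B\cup J^*}$ and conjugation by $w_J$ permutes $J^*$.

Let $\delta_r$, for $r\in R$, be the simple roots of $R$. Take $a\in A$ and $b\in B$, and put $b'=w_Jbw_J$. Then $\eta=w_J\delta_{b'}$ is an $R$-root of $b$. It equals $\delta_{b'}$ plus a nonnegative combination of the $\delta_j$ with $j\in J$. Since $w_J$ sends each such $\delta_j$ to the negative of one of them, we have
$$(\delta_a,\delta_j)<0\text{ for some }j\in J,\qquad(\eta,\delta_{j'})>0\text{ for some }j'\in J,\qquad(\delta_a,\eta)<0.$$
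As $J$ is irreducible, no choice of signs makes all pairwise products of the roots of $J\cup\{a,b\}$ nonpositive. So this finite set is not conjugate into $R$.

**Flexible pendant sets.** Let $K$ be one, and let $s,t\in K$ have label $m=5$ or $m\ge7$. Choose a realisation with $|(e_s,e_t)|\ne\cos(\pi/m)$. This is possible because some $j$ with $1<j<m-1$ is prime to $m$.

Extend $\psi_K$ by the identity to a pendant automorphism $\psi$, and put $R=\psi(S)$. The geometric representation of $(W_K,\psi(K))$ is the chosen realisation. So the $R$-roots of $s$ and $t$ have product different from $\pm\cos(\pi/m)$. Hence $\{s,t\}$ is not conjugate into $R$. ∎

### Theorem B, part 2

**Necessity.** By part 1, it remains to treat a sparse set $Z$. Choose distinct, pairwise commuting $t_1,t_2,\ldots\in Z$. For each $n$ choose $s_n\in S$ not commuting with $t_n$. By sparseness, each generator occurs only finitely often among the $s_n$.

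For $I\subseteq\mathbb N$, let $\varphi_I(w)$ be the eventual value, as $N\to\infty$, of the conjugate of $w$ by $\prod_{n\in I,\,n\le N}t_n$. These maps are homomorphisms, and $\varphi_I\varphi_{I'}=\varphi_{I\triangle I'}$. So they are locally inner automorphisms.

For $n\in I$, the reflection $\varphi_I(s_n)$ has root
$$\alpha_{s_n}-2\sum_{i\in I}\langle\alpha_{s_n},\alpha_{t_i}\rangle\,\alpha_{t_i}.$$
Its support contains both $s_n$ and $t_n$. On the other hand, the root of any element of $gSg^{-1}$ has at most one support element outside the finite set $\operatorname{supp}g$. So $\varphi_I(S)$ is not conjugate to $S$ when $I$ is infinite.

Consequently $\varphi_I(S)$ and $\varphi_{I'}(S)$ are not conjugate when $I\triangle I'$ is infinite. This gives $2^{\aleph_0}$ conjugacy classes.

**Sufficiency.** Since there is no sparse set, only finitely many irreducible components have more than one element, and none is of the kind in case (c). A one-element irreducible component is contained in $R$. So we may assume that $S$ is irreducible and, by Theorem A, that we are in case (a) with $R=\varphi(S)$ and $\varphi$ locally inner. We show that $\varphi$ is inner.

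Let $F$ range over the directed family of finite irreducible non-spherical subsets of $S$. By (F4), the elements inducing $\varphi$ on $F$ form a coset $g_FW_{F^\perp}$. Choose $g_F$ to be its shortest element.

If $F\subseteq F'$, then $g_{F'}=g_Fu$ with $u\in W_{F^\perp}$ and $\ell(g_{F'})=\ell(g_F)+\ell(u)$. Therefore
$$\operatorname{supp}g_F\subseteq\operatorname{supp}g_{F'}\subseteq\operatorname{supp}g_F\cup F^\perp.$$
Put $Z=\bigcup_F\operatorname{supp}g_F$. By directedness, $Z\subseteq\operatorname{supp}g_F\cup F^\perp$ for every $F$. So each generator commutes with all but finitely many elements of $Z$. No generator is central and there is no sparse set, so $Z$ is finite.

Choose $F\supseteq Z$. For every $F'\supseteq F$ we have $g_F^{-1}g_{F'}\in W_Z\cap W_{F^\perp}=1$. Hence $\varphi$ is conjugation by $g_F$. ∎

The statement on strong rigidity follows, since strong rigidity implies reflection independence.

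### Corollary C

By [N, §6.2], $W$ is reflection independent. The graph with edges $3\le m(s,t)<\infty$ is connected and $W$ is infinite, so there are no pendant sets. Theorems A and B now give everything except the countable criterion.

If $F$ is finite and $F^\perp=\emptyset$, there is clearly no sparse set. Conversely, suppose $S$ is countable and $F^\perp\ne\emptyset$ for all finite $F$. Exhaust $S$ by increasing finite sets $F_n$, and choose $t_n\in F_n^\perp$. Then $\{t_n:n\ge1\}$ is sparse. ∎

**Remark.** The countable criterion fails in rank $\aleph_1$. Take generators $u_i,v_i$ for $i<\omega_1$. Put $m(v_i,v_j)=m(v_i,u_j)=3$ for $j<i$, and let all other pairs commute. For each countable subset, some $v_i$ commutes with none of its elements. So there is no sparse set, and the group is strongly rigid. Yet $F^\perp\ne\emptyset$ for every countable $F$.

## References

* [BB] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
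* [BMMN] N. Brady, J. McCammond, B. Mühlherr, W. Neumann, Rigidity of Coxeter groups and Artin groups, *Geom. Dedicata* 94 (2002).
* [Br] B. Brink, The set of dominance-minimal roots, *J. Algebra* 206 (1998).
* [BH] B. Brink, R. Howlett, A finiteness property and an automatic structure for Coxeter groups, *Math. Ann.* 296 (1993).
* [CM] P.-E. Caprace, B. Mühlherr, Reflection rigidity of 2-spherical Coxeter groups, *Proc. London Math. Soc.* 94 (2007).
* [CP] P.-E. Caprace, P. Przytycki, Twist-rigid Coxeter groups, *Geom. Topol.* 14 (2010).
* [Ca] A. Castella, Sur les automorphismes et la rigidité des groupes de Coxeter à angles droits, arXiv:math/0411575.
* [De] V. Deodhar, On the root system of a Coxeter group, *Comm. Algebra* 10 (1982).
* [Dy1] M. Dyer, Reflection subgroups of Coxeter systems, *J. Algebra* 135 (1990).
* [Dy2] M. Dyer, On rigidity of abstract root systems of Coxeter systems, arXiv:1011.2270.
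* [F] E. Fioravanti, The Twist Conjecture and the Isomorphism Problem for Coxeter groups, arXiv:2608.28348.
* [FHM] W. Franzsen, R. Howlett, B. Mühlherr, Reflections in abstract Coxeter groups, *Comment. Math. Helv.* 81 (2006).
* [HMN] R. Howlett, B. Mühlherr, K. Nuida, Intrinsic reflections and strongly rigid Coxeter groups, *Proc. London Math. Soc.* 116 (2018).
* [Kr] D. Krammer, The conjugacy problem for Coxeter groups, *Groups Geom. Dyn.* 3 (2009).
* [MM] T. Marquis, B. Mühlherr, Angle-deformations in Coxeter groups, *Algebr. Geom. Topol.* 8 (2008).
* [MN] B. Mühlherr, K. Nuida, Locally finite continuations and Coxeter groups of infinite ranks, *J. Pure Appl. Algebra* 225 (2021).
* [MW] B. Mühlherr, R. Weidmann, Rigidity of skew-angled Coxeter groups, *Adv. Geom.* 2 (2002).
* [N] K. Nuida, Centralizers of reflections and reflection-independence of Coxeter groups, arXiv preprint, February 2006.
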